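# A $2^{O(k\log k)}$ Time FPT Algorithm and a Kernel Lower Bound for Rotation Distance on Graph Associahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected graph on $n$ vertices. An *elimination tree* of $G$ is built by choosing a root and recursing on the components left by its deletion. A *rotation* exchanges a vertex of the tree with its parent. The Rotation Distance problem asks whether two elimination trees are at most $k$ rotations apart. The only known FPT algorithm for general graphs depends on $k$ through a tower of exponentials of height $O(k^2)$. We give an algorithm that takes time $2^{O(k\log k)}n$ and polynomial space. Its running time is $2^{O(k)}n$ on graphs that exclude a fixed induced star. We also prove that the problem has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, even on graphs without an induced $K_{1,5}$.

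**Keywords:** Graph associahedra, Elimination trees, Rotation distance, Parameterized complexity, Kernelization

## 1 Introduction

Let $G$ be a connected graph on $n$ vertices. An *elimination tree* of $G$ consists of a root $v\in V(G)$ whose subtrees are elimination trees of the components of $G-v$.

If $u$ is the parent of $v$, the *rotation* $(u,v)$ puts $v$ in the place of $u$ and makes $u$ a child of $v$. The vertex $u$ keeps its other children, and it takes over those children of $v$ whose subtrees contain a neighbor of $u$ in $G$. The result is again an elimination tree. We write $\mathrm{Dist}(T,T')$ for the least number of rotations that turn $T$ into $T'$.

> **Rotation Distance**
> **Given:** A connected graph $G$ and two elimination trees $T$ and $T'$ of $G$.
> **Parameter:** $k$.
> **Question:** Is $\mathrm{Dist}(T,T')\le k$?

Elimination trees and rotations are the vertices and edges of a polytope, the *graph associahedron* of $G$ [3]. Complete graphs give permutohedra, cycles give cyclohedra, and paths give the classical associahedra. For a path, the problem is the rotation distance between binary trees, or equivalently the flip distance between triangulations of a convex polygon [17].

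Paths have received the most attention. In 2009, Cleary and St. John [5] found a linear kernel for this case, which Lucas [15] then improved. In 2017, Kanj, Sedgwick, and Xia [13] obtained a single-exponential algorithm from a directed acyclic graph (DAG) of dependencies among flips. Li and Xia [14] reached $O(3.82^k)$ time by repeatedly removing the sources of this DAG. In 2026, Dorfer [10] proved that the path case is NP-complete.

Much less is known for other graphs. Cardinal, Pournin, and Valencia-Pabon [2] gave a polynomial-time algorithm for complete split graphs. In 2023, Ito et al. [11] proved that the general problem is NP-hard.

In 2025, Cunha, Sau, Souza, and Valencia-Pabon [6] showed that the general problem is fixed-parameter tractable (FPT). Their algorithm runs in time $f(k)\,n$, where $f$ is a tower of exponentials of height $O(k^2)$. For graphs of bounded degree they obtain $2^{2^{O(k)}}n$. To our knowledge, these bounds have not been improved. They also prove hardness results, including a kernel lower bound, for the larger class of hypergraphic polytopes, but those results do not apply to graph associahedra.

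This leaves two questions. Can the tower be replaced by a moderate function of $k$? Does the problem have a polynomial kernel, as it does for paths?

## 2 Results

We answer both questions. Let $s$ be the largest integer such that the star $K_{1,s}$ is an induced subgraph of $G$. Theorem 1 solves Rotation Distance in polynomial space and in time
$$O\big((120\cdot\min\{s^2,k^3\})^k\cdot n\big).$$
This is $2^{O(k\log k)}n$ for every graph. It is $2^{O(k)}n$ whenever $s$ is bounded, as it is for graphs of bounded degree, line graphs, and unit disk graphs. Theorem 2 shows that, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, there is no polynomial kernel, even for $s\le4$.

The algorithm starts from the idea of Li and Xia [14]. They sort the unknown dependency DAG of [13] as in Kahn's algorithm [12], and they look for each set of sources only next to the previous one. They also rely on the fact that a shortest path never flips a common diagonal [17].

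The analogous fact fails for graph associahedra, as Manneville and Pilaud [16] observed. Let $G=K_{1,m}$, and let $T$ and $T'$ list the leaves in opposite orders above the center. Keeping the center at the bottom, where both trees have it, takes $\binom m2$ rotations. Raising it to the root and lowering it again takes $2m$.

Our main structural step identifies when a common subtree needs to be disturbed. The proof uses a projection onto a face, in the tradition of [16, 17]. Like [6], we examine the neighbors of a subtree among its nearby ancestors. However, we need only one *pair* of such neighbors at a time, whereas [6] classifies subtrees by recursively defined types. This removes the tower.

The lower bound uses the weighted form of the problem due to Ito et al. [11], together with their idea of exchanging heavy vertices by raising a light separator above them. Chaining instances so that a cut must select one of them is a known device in kernel lower bounds [7].

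## 3 Preliminaries

### 3.1 Tubes, rotations, and rotation distance

We identify a set of vertices with the subgraph of $G$ that it induces. For a set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Every vertex counts as its own ancestor. Two vertices are *comparable* in a tree if one is an ancestor of the other.

The *tube* $S[v]$ is the vertex set of the subtree of an elimination tree $S$ rooted at $v$. It is the smallest tube of $S$ containing $v$. An elimination tree is determined by its family of tubes.

A linear order $\sigma$ of $V(G)$ defines an elimination tree $E(\sigma)$, in which the earliest available vertex is always chosen as the root. The following facts are immediate from the recursive definition.

**(E1)** Every connected set $X$ contains a vertex $\mathrm{top}_S(X)$ that is an ancestor in $S$ of all of $X$. Hence adjacent vertices are comparable, and $N(S[v])$ consists of proper ancestors of $v$.

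**(E2)** We have $S=E(\sigma)$ exactly when $\sigma$ is a *linear extension* of $S$, that is, when it lists each vertex before its proper descendants. The tube of $v$ in $E(\sigma)$ is the component containing $v$ of the set formed by $v$ and all later vertices.

If the rotation $(u,v)$ turns $S$ into $S'$, then
$$S'[v]=S[u],\qquad S'[u]=\text{the component of }S[u]\setminus\{v\}\text{ containing }u, \tag{1}$$
and all other vertices keep their tubes. Thus a rotation changes the tubes of exactly two vertices, and only the set $S[v]$ ceases to be a tube. The rotation is undone by $(v,u)$. A *solution* is a sequence of rotations that turns $T$ into $T'$.

**Lemma 1.**

(a) *If $S\ne S'$ and $S[z]=S'[z]$ for all $z\notin\{u,v\}$, then $S$ and $S'$ differ by a rotation of $u$ and $v$.*

(b) *If $a$ is a proper ancestor of $b$ before a rotation, and $b$ is a proper ancestor of $a$ after it, then the rotation is $(a,b)$. In particular, the top of a connected set $X$ changes only when it is rotated with another vertex of $X$.*

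*Proof.* (a) Descending from the roots, we find a common tube $B$ that has different roots in $S$ and $S'$. Both of these roots have different tubes in the two trees, so we may assume $B=S[u]=S'[v]$.

Let $z$ be the child of $u$ in $S$ with $v\in S[z]$. If $z\neq v$, then $v\in S'[z]$ and $z\in S'[v]$, which is impossible. So $v$ is a child of $u$ in $S$. Symmetrically, $u$ is a child of $v$ in $S'$, and (1) follows.

(b) The tubes of both $a$ and $b$ change. ∎

Let $F=\langle r_1,\dots,r_\ell\rangle$ be a solution. Its *dependency DAG* $\mathcal D_F$ has an arc $r_i\to r_j$ whenever $i<j$ and the two rotations share a vertex. Let $L_1$ be the set of sources of $\mathcal D_F$, and let $L_{j+1}$ be the set of sources after $L_1,\dots,L_j$ have been deleted. These *layers* form the Cartier–Foata normal form of $F$ [4]. The next lemma is the analogue of the reordering lemma of [13].

**Lemma 2.** *Every topological sort of $\mathcal D_F$ is a solution. The rotations of $L_j$ are pairwise disjoint edges of the tree obtained by performing $L_1,\dots,L_{j-1}$. Every rotation of $L_{j+1}$ shares a vertex with a rotation of $L_j$.*

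*Proof.* A vertex $v$ is a child of $u$ in $S$ exactly when $S[v]$ is a component of $S[u]\setminus\{u\}$. Together with (1), this shows that the applicability and the effect of $(u,v)$ depend only on the two tubes that it changes. Consecutive rotations on disjoint pairs can therefore be exchanged, and any two topological sorts are related by such exchanges.

Rotations in one layer are not joined by an arc, so they are disjoint, and any of them can be performed first within the layer. Finally, a rotation of $L_{j+1}$ has an incoming arc from $L_j$, since otherwise it would belong to an earlier layer. ∎

**Lemma 3.** *Every vertex has at most $s$ children in every elimination tree.*

*Proof.* The tube of each child of $u$ contains a neighbor of $u$, and no edge joins two of these tubes. One such neighbor per child, together with $u$, induces a star. ∎

### 3.2 Counting leaves in search trees

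**Lemma 4.** *Let $L\ge k\ge1$ and $b\ge1$. Suppose that every decision in a search tree has one default outcome and at most $b$ other outcomes. If every branch makes at most $L$ decisions, of which at most $k$ are non-default, then there are at most $(eLb/k)^k$ leaves.*

*Proof.* Record the outcomes along a branch, and pad the record with defaults to length $L$. Two leaves receive different records, because their branches disagree where they part. The number of records is at most $\sum_{j\le k}\binom Lj b^j\le(eLb/k)^k$. ∎

### 3.3 Parameterized complexity

A *polynomial kernel* is a polynomial-time reduction of an instance with parameter $k$ to an equivalent instance of size $k^{O(1)}$. We use the following theorem of Bodlaender, Jansen, and Kratsch.

**Lemma 5 ([1]).** *Let $\mathcal L$ be an NP-hard language. Suppose that a polynomial-time decidable equivalence relation divides the strings of length at most $m$ into $m^{O(1)}$ classes, for every $m$. Suppose also that any $t$ equivalent strings of length at most $m$ can be combined in polynomial time into one instance of a parameterized problem $\mathcal Q$ such that:*

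- *its parameter is $(m+\log t)^{O(1)}$, and*
- *it is a yes-instance if and only if one of the strings is in $\mathcal L$.*

*Then $\mathcal Q$ has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

## 4 The algorithm and its analysis

### 4.1 The basic ideas

The algorithm must determine which vertices are rotated, and in what order.

For the first task, we maintain a set $D$ of vertices whose tubes in $T$ are allowed to disappear. Initially these are the tubes missing from $T'$. While any other tube is present, all its neighbors are ancestors of its root, so they are pairwise comparable. We show that this is the only way in which keeping the other tubes can make a solution longer.

Thus, if $D$ is too small, some pair $x,y$ near $D$ becomes incomparable in a shortest solution. Then *every* tube adjacent to both $x$ and $y$ must disappear. We can therefore branch on the pair $x,y$ instead of on the tubes, of which there may be very many.

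For the second task, we follow [14] and remove the layers of $\mathcal D_F$ one at a time. The vertices of each layer form a pool from which the next layer is generated.

### 4.2 The algorithm

In the following definitions, parents, children, and ancestors refer to $T$. Let
$$D_0=\{v: T[v]\text{ is not a tube of }T'\}.$$
For a set $D$ of non-root vertices, let $V(D)$ consist of the vertices of $D$ and their parents.

Each vertex $p$ has a list of *options*, which are sets of children of $p$. If $p$ has at most $k^2$ children, its options are the singletons of its children. Otherwise, its options are the sets
$$\Gamma(p;x,y)=\{c: c\text{ is a child of }p\text{ and }x,y\in N(T[c])\},$$
where $x$ and $y$ are distinct vertices among the $k$ lowest ancestors of $p$. By Lemma 3, every vertex has at most $q=\min\{s,k^2\}$ options.

A set $D$ is *admissible* if $|D|\le k$ and $D$ can be obtained from $D_0$ by repeatedly adding to the current set $D'$ an option of a vertex of $V(D')$.

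The algorithm has three functions. A function that branches returns *True* if at least one of its branches does.

> **RotDist**$(G,T,T',k)$
>
> 1. Compute $D_0$. If $D_0=\emptyset$, return *True*. If $|D_0|>k$, return *False*.
> 2. Let $Q$ be a queue holding the options of all vertices of $V(D_0)$. Return **RotDist-D**$(D_0,Q)$.

> **RotDist-D**$(D,Q)$
>
> 1. If $Q$ is empty, set $U=V(D)$ and return **RotDist-S**$(T,k,U,U)$.
> 2. Remove the first option $O$ from $Q$ and branch.
>    - *Reject:* call **RotDist-D**$(D,Q)$.
>    - *Accept,* allowed only if $O\not\subseteq D$ and $|D\cup O|\le k$: append to $Q$ the options of all vertices of $V(D\cup O)\setminus V(D)$, and call **RotDist-D**$(D\cup O,Q)$.

> **RotDist-S**$(S,k',U,A)$, where $A\subseteq U$ is the current pool
>
> 1. If $S=T'$, return *True*.
> 2. Start with $I=\emptyset$. For each $a\in A$ in turn, branch: either do nothing, or add to $I$ an edge of $S$ joining $a$ to a vertex of $U$. Allow only choices that keep $I$ a matching of size at most $k'$.
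> 3. If $I=\emptyset$, this branch returns *False*. Otherwise rotate the edges of $I$ to obtain $S'$, and call **RotDist-S**$(S',k'-|I|,U,A')$, where $A'$ is the set of endpoints of the edges of $I$.

### 4.3 Analysis of the algorithm

Let $D\supseteq D_0$ be a set of non-root vertices of $T$. The edges of $T$ that join the vertices of $D$ to their parents form a spanning forest. We call its components *zones*.

A zone $Z$ is a subtree of $T$ whose highest vertex $z$ is its only vertex outside $D$. In particular, $T[z]$ is a tube of both $T$ and $T'$. The set $V(D)$ is the union of the zones with at least two vertices.

A *gate* of $Z$ is a vertex outside $Z$ whose parent in $T$ lies in $Z$. A gate is the highest vertex of its own zone. The components of $T[z]\setminus Z$ are the tubes $T[c]$ of the gates $c$ of $Z$.

Two distinct vertices of $Z$ are *linked* if they are adjacent in $G$, or if both lie in $N(T[c])$ for some gate $c$ of $Z$.

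**Lemma 6.** *Let $T=T_0,\dots,T_\ell=T'$ be the trees of a solution. If every linked pair is comparable in every $T_i$, then some solution of length at most $\ell$ rotates only vertices of $V(D)$.*

*Proof.* Fix an order of the zones in which each zone comes after the zone containing the parent of its highest vertex. Let $S$ be one of the trees $T_i$, and let $\lambda$ be a linear extension of $S$. List the zones in the fixed order, and list the vertices within each zone according to $\lambda$. Let $\widehat S$ be the elimination tree of the resulting order.

Let $v$ lie in a zone $Z$ with highest vertex $z$. We claim that
$$\widehat S[v]\text{ is the component containing }v\text{ of }X_v=(S[v]\cap Z)\cup(T[z]\setminus Z). \tag{2}$$

All of $N(T[z])$ is listed before $Z$, and all of $T[z]\setminus Z$ is listed after $Z$. By (E2), $\widehat S[v]$ is the component containing $v$ of
$$X'_v=\{u\in Z: u\text{ does not precede }v\text{ in }\lambda\}\cup(T[z]\setminus Z).$$
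This set contains $X_v$.

Take a path in $X'_v$ that starts at $v$, and let $a,b$ be two successive vertices of $Z$ on it. Either they are adjacent, or the part of the path between them lies in the tube of one gate. So they are linked, and hence comparable in $S$.

Suppose that $a\in S[v]$. Then $b$ is comparable with $v$. It is not a proper ancestor of $v$, because it does not precede $v$ in $\lambda$. Thus $b\in S[v]$. By induction, the path stays in $X_v$, which proves (2).

Next we show that $\widehat S=S$ when $S$ is $T$ or $T'$. In both cases, $T[z]$ and the sets $T[c]$ for the gates $c$ of $Z$ are tubes of $S$. Hence $S[v]\subseteq T[z]$, so $S[v]$ is a connected subset of $X_v$.

Suppose that some $u\in X_v$ lies in $N(S[v])$. Then $u\in T[c]$ for a gate $c$, and so $S[u]\subseteq T[c]$. By (E1) we also have $v\in S[u]$, although $v\notin T[c]$. This contradiction shows that $S[v]$ is a component of $X_v$. So $\widehat S[v]=S[v]$.

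Finally, (2) shows that $\widehat S[v]$ depends on $S$ only through $S[v]$. Therefore $\widehat T_i$ and $\widehat T_{i+1}$ differ in the tubes of at most two vertices. By Lemma 1(a), they are equal or one rotation apart. Dropping repetitions gives a solution of length at most $\ell$.

If $v\notin V(D)$, then its zone is $\{v\}$, and (2) gives $\widehat T_i[v]=T[v]$ for all $i$. So $v$ is never rotated in this solution. ∎

**Lemma 7.** *If $\mathrm{Dist}(T,T')\le k$, then there are an admissible set $D$ and a solution of length at most $k$ that rotates only vertices of $V(D)$.*

*Proof.* Fix a solution $T_0,\dots,T_\ell$ with $\ell\le k$. Let $D^*$ be the set of vertices $v$ such that $T[v]$ fails to be a tube of some $T_i$. Each rotation removes one tube, so $|D^*|\le k$. Also, $D_0\subseteq D^*$.

Start with $D=D_0$. We enlarge $D$ while keeping it admissible and contained in $D^*$. If every linked pair is comparable in every $T_i$, then Lemma 6 finishes the proof.

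Otherwise, some linked pair $x,y$ in a zone $Z$ is incomparable in some $T_i$. By (E1), $x$ and $y$ are not adjacent. Thus $x,y\in N(T[c])$ for a gate $c$ of $Z$. Let $p\in Z$ be the parent of $c$ in $T$. Since $|Z|\geq2$, we have $p\in V(D)$.

By (E1), the neighbors of any tube of $T_i$ are pairwise comparable in $T_i$. So no set with both $x$ and $y$ among its neighbors is a tube of $T_i$. It follows that
$$c\in\Gamma(p;x,y)\subseteq D^*.$$

Since $c\notin D$, we have $|Z|\le|D|+1\le|D^*|\le k$. Both $x$ and $y$ are ancestors of $p$ in $T$, and the tree paths from $p$ to them lie in $Z$. They are therefore among the $k$ lowest ancestors of $p$.

Hence either $\{c\}$ or $\Gamma(p;x,y)$ is an option of $p$. Adding this option strictly enlarges $D$ within $D^*$, so the process terminates. ∎

In the next two lemmas, we assume $1\le|D_0|\le k$.

**Lemma 8.** *Every admissible set reaches Step 1 of **RotDist-D** with an empty queue. Excluding the calls to **RotDist-S**, the search tree has at most $(2eq)^k$ leaves.*

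*Proof.* Let $\overline D$ be admissible. Follow the branch that accepts exactly those options that are contained in $\overline D$ but not in the current set. It ends with a set $D\subseteq\overline D$.

Every option of a vertex of $V(D)$ has passed through the queue. If such an option is contained in $\overline D$, then it is contained in $D$. Induction along the sequence of additions that produces $\overline D$ now gives $\overline D\subseteq D$.

On any branch we have $|V(D)|\le2k$, so at most $2kq$ options enter the queue. At most $k$ of them are accepted. Apply Lemma 4 with rejection as the default outcome. ∎

**Lemma 9.** *Let $|U|\le2k$ and $\Delta=\min\{s+1,2k\}$. The call **RotDist-S**$(T,k,U,U)$ returns True if and only if some solution of length at most $k$ rotates only vertices of $U$. Its search tree has at most $(4e\Delta)^k$ leaves.*

*Proof.* Rotations of disjoint tree edges do not interfere with each other, by the proof of Lemma 2. Hence each branch performs at most $k$ valid rotations inside $U$, and the answer *True* is always correct.

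Conversely, let $F$ be a solution of length at most $k$ inside $U$. By Lemma 2, each layer of $\mathcal D_F$ is a matching of the current tree, and each of its edges has an endpoint in the current pool. For the first layer this holds because the pool is $U$. So some branch chooses the layers $L_1,L_2,\dots$ in turn and reaches $T'$.

The first pool has at most $2k$ vertices, and each rotation contributes two vertices to the following pool. Thus a branch makes at most $4k$ decisions. At most $k$ of them select an edge, and by Lemma 3 there are at most $\Delta$ edges to select from. Lemma 4 gives the bound. ∎

**Theorem 1.** *The algorithm **RotDist** decides whether $\mathrm{Dist}(T,T')\le k$. For $k\geq1$, it uses polynomial space and runs in time $O\big((120\cdot\min\{s^2,k^3\})^k\cdot n\big)$.*

*Proof.* If $D_0=\emptyset$, the two trees have the same tubes and are equal. If $|D_0|>k$, then $k$ rotations cannot remove all the tubes missing from $T'$. In the remaining cases, correctness follows from Lemmas 7, 8, and 9.

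Put $\mu=\min\{s^2,k^3\}$. We have $q\Delta\le2\min\{s,k^2\}\min\{s,k\}\le2\mu$. The whole search tree therefore has at most
$$(2eq)^k(4e\Delta)^k\le(16e^2\mu)^k$$
leaves.

We store $G$ by adjacency lists and trees by parent arrays. The set $D_0$ is found in time $O(n)$, as in Day's tree comparison [9]. Number the vertices in preorder of $T$, so that every tube of $T$ is an interval. Then compute the minimum, maximum, and size of every tube of $T'$ from the bottom up. These three numbers determine whether it is a tube of $T$.

A rotation takes time $O(n)$, using one adjacency list and one traversal of the tree. The options of a vertex take time $O(k^2n)$, using the adjacency lists of $k$ ancestors. Thus each branch takes time $k^{O(1)}n$. Since $16e^2<119$, the polynomial factor in $k$ is absorbed in the stated bound.

A depth-first traversal of the search tree uses polynomial space. ∎

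## 5 The kernel lower bound and its analysis

### 5.1 The basic ideas

An instance of 3-Terminal Cut consists of a graph $H$, three distinct terminals, and an integer $\kappa$. It asks whether the terminals can be pairwise separated by deleting at most $\kappa$ edges. This problem is NP-complete [8].

We place $t$ instances in series between two vertices $x$ and $y$, whose order must be reversed. Rotating $x$ with $y$ will be too expensive, so a solution must raise a separator above them. The budget allows this in only one instance, and only if that instance has a small cut. The vertices joining the instances are arranged in a balanced tree, so reaching any instance adds only a logarithmic factor to the cost.

We first work with positive integer vertex weights $w$. The rotation $(u,v)$ *costs* $w(u)w(v)$, and $\mathrm{Dist}_w$ denotes the least total cost of a solution.

To remove the weights, let $G^w$ be obtained by replacing each vertex $v$ with a clique of $w(v)$ vertices, and joining the cliques of adjacent vertices completely. For $S=E(\sigma)$, let $S^w$ be the elimination tree of $G^w$ obtained by replacing each $v$ in $\sigma$ with its clique, listed in a fixed order. By (E2), $S^w$ depends only on $S$.

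The next lemma and its averaging proof are due to Ito et al. We include the proof for completeness.

**Lemma 10 ([11]).** $\mathrm{Dist}(T^w,T'^w)=\mathrm{Dist}_w(T,T')$.

*Proof.* By (E2) and Lemma 1(a), exchanging two consecutive vertices of an order performs at most one rotation. A rotation $(u,v)$ is realized by choosing a linear extension in which $v$ immediately follows $u$ and exchanging them. In $G^w$, exchanging their cliques takes $w(u)w(v)$ exchanges of consecutive vertices. This proves "$\le$".

For "$\ge$", choose one vertex from each clique, uniformly and independently. The chosen set $J$ induces a copy of $G$. Given an elimination tree $S$ of $G^w$, restrict a linear extension of $S$ to $J$, and let $S|J$ be the resulting elimination tree of $G$. By (E2), the tube of $v$ in $S|J$ is the component of $S[v]\cap J$ containing $v$.

By Lemma 1(a), a rotation in $G^w$ changes $S|J$ only if both its vertices are in $J$, and then it induces a rotation of the same pair. Two vertices from the cliques of distinct $u,v$ are both chosen with probability $1/(w(u)w(v))$. Two vertices from the same clique are never both chosen.

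A solution of length $\ell$ in $G^w$ therefore induces a solution in $G$ of expected cost at most $\ell$. ∎

### 5.2 The construction

Let $H_1,\dots,H_t$ be instances of 3-Terminal Cut with the same bound $\kappa$. Let $a_i,b_i,g_i$ be the terminals of $H_i$. Delete all components that contain no terminal.

The *segment* $\Sigma_i$ consists of the following vertices and edges.

- For each vertex $v$ of $H_i$, a clique formed by $v$ and one *port* $(v,e)$ for each edge $e$ incident with $v$.
- For each edge $e=uv$ of $H_i$, a *link* $\ell_e$ adjacent to the ports $(u,e)$ and $(v,e)$, and a *guard* $\gamma_e$ adjacent only to $\ell_e$.
- A vertex $f_i$ adjacent to $a_i$.

Add *connectors* $c_0,\dots,c_t$. For each $i$, join $c_{i-1}$ to $f_i,a_i,g_i$, and join $c_i$ to $f_i,b_i$. This defines a connected graph $G$. Put $x=c_0$ and $y=c_t$.

Let $\nu$ be the largest number of vertices in a segment, and let $h=\lceil\log_2t\rceil$. Set
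$$M=2(\kappa+1)^2,\qquad R=4M(\nu+h+1),\qquad W=(\kappa+M)R,\qquad Y=2(\kappa+1)W.$$
Then $M\le W\le Y$ and $(\kappa+1)Y=MW$. The weights are as follows.

| Vertices | Weight |
|---|---|
| links | $1$ |
| $f_1,\dots,f_t$ | $M$ |
| $x$ and $g_1,\dots,g_t$ | $W$ |
| guards | $Y$ |
| all others, including $y$ | $4M$ |

Let $\sigma$ list the vertices in the following order:

1. $x$, and then $y$;
2. $c_1,\dots,c_{t-1}$, in preorder of a binary search tree on their indices with at most $h$ levels;
3. $g_1,\dots,g_t$;
4. all remaining vertices other than guards and links;
5. the guards, and then the links.

Let $\sigma'$ be $\sigma$ with $x$ and $y$ exchanged. Put $T=E(\sigma)$ and $T'=E(\sigma')$. By (E2), both trees have the following properties.

**(P1)** The top of a connected set that contains $x$ but not $y$ is $x$. The top of a connected subset of $\Sigma_i$ that contains $g_i$ is $g_i$.

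**(P2)** The tube of $\gamma_e$ is $\{\gamma_e,\ell_e\}$, and the tube of every vertex of $\Sigma_i$ lies in $\Sigma_i$.

**(P3)** Apart from $x$ and $y$, at most $h$ connectors are ancestors of vertices of $\Sigma_i$.

For (P3), note that the tube of $c_j$, for $0<j<t$, lies between the nearest earlier-listed connectors on its left and right. Hence these ancestors lie on one root-to-leaf path of the search tree.

### 5.3 Analysis of the construction

**Lemma 11.** *If some $H_i$ is a yes-instance, then $\mathrm{Dist}_w(T,T')<4MW$.*

*Proof.* To *raise* a vertex $v$ is to rotate it with its parent until it becomes the root. The cost is $w(v)$ times the total weight of its proper ancestors. By (1) and (E2), raising $v$ moves it to the front of the defining order, and it can only shrink the tubes of other vertices.

Let $C$ be a set of at most $\kappa$ edges that pairwise separates the terminals of $H_i$. Starting from either $T$ or $T'$, raise the links $\ell_e$ with $e\in C$ in a fixed order. Then raise $f_i$.

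By (P2) and (P3), the proper ancestors of a link, when it is raised, are among its own guard, $g_i$, $x$, and further vertices of total weight at most $R$. Raising it costs at most $Y+2W+R$.

After these links are raised, $g_i$ is not an ancestor of $f_i$. Indeed, the only neighbor of $f_i$ in $\Sigma_i$ is $a_i$, and the raised links separate $a_i$ from $g_i$ within $\Sigma_i$. So raising $f_i$ costs at most $M(W+R)$.

The total cost is at most
$$MW+\kappa Y+2\kappa W+(\kappa+M)R=MW+\kappa Y+(2\kappa+1)W<2MW.$$

The raised vertices separate $x$ from $y$, because $C$ separates $b_i$ from both $a_i$ and $g_i$. The two resulting orders differ only by exchanging the consecutive vertices $x$ and $y$. By (E2), they define the same tree. Thus $T$ and $T'$ each reach this tree at cost less than $2MW$. ∎

**Lemma 12.** *If $\mathrm{Dist}_w(T,T')<4MW$, then some $H_i$ is a yes-instance.*

*Proof.* Consider a solution of cost less than $4MW$. It never rotates $x$ with $y$, since that rotation alone costs $4MW$. The root of $T$ is $x$, and the root of $T'$ is $y$. By Lemma 1(b), the solution passes through a tree $S$ in which $x$ and $y$ are incomparable.

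One of the two parts into which $S$ divides the solution costs less than $2MW$. Reversing that part if necessary, we obtain a sequence $F$ from $T$ or $T'$ to $S$ of cost less than $2MW$. Let $A$ be the set of vertices rotated with $x$ in $F$.

*Every path $P$ from $x$ to $y$ has an interior vertex in $A$.* Otherwise, by (P1) and Lemma 1(b), $x$ is the top of $P-y$ throughout $F$. Then $y$ has a neighbor in $S[x]$, so $y$ is comparable with $x$ in $S$, a contradiction.

Apply this statement to the path $x,f_1,c_1,f_2,\dots,f_t,y$. Consider the first rotation of $x$ with an interior vertex of this path. Just before it, $x$ is the parent, by (P1) and Lemma 1(b). The other vertex cannot be a connector, since the rotation would cost $4MW$. So the rotation is $(x,f_i)$ for some $i$, and it costs $MW$.

All other rotations of $F$ together cost less than $MW=(\kappa+1)Y$. This has two consequences.

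1. In every other rotation involving $x$ or $g_i$, the second vertex is a link.
2. At most $\kappa$ guards are rotated, since a rotation costs at least $Y$ for each guard that it involves.

Let $C$ be the set of edges $e$ of $H_i$ for which $\gamma_e$ is rotated in $F$. Then $|C|\le\kappa$. For any other edge $e$ of $H_i$, the tube of $\gamma_e$ remains $\{\gamma_e,\ell_e\}$, so $\ell_e$ is never rotated.

Consequently, every path of $H_i-C$ lifts to a path in $\Sigma_i-f_i$ with the same ends, none of whose links is ever rotated. By consequence 1, the lifted path avoids $A$. We now show that $C$ pairwise separates the terminals.

Suppose that $H_i-C$ has a path from $a_i$ or $g_i$ to $b_i$. Join its lift to the paths $x,f_1,\dots,c_{i-1}$ and $c_i,f_{i+1},\dots,y$. This gives a path from $x$ to $y$ that avoids $A$, a contradiction.

Suppose instead that $H_i-C$ has a path from $g_i$ to $a_i$. Its lift, together with $f_i$, is a connected subset $X$ of $\Sigma_i$. By consequence 1, $g_i$ is never rotated with a vertex of $X$. By (P1) and Lemma 1(b), $g_i$ is a proper ancestor of $f_i$ throughout $F$. Just before the rotation $(x,f_i)$, it is therefore a proper ancestor of $x$.

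However, the path $x,f_1,c_1,\dots,c_{i-1},g_i$ avoids both $A$ and $y$. So $x$ is its top throughout $F$, and $x$ is always an ancestor of $g_i$. This contradiction completes the proof. ∎

**Theorem 2.** *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, Rotation Distance has no polynomial kernel. This holds even for graphs with no induced $K_{1,5}$.*

*Proof.* In an instance of 3-Terminal Cut, we may replace $\kappa$ by $\min\{\kappa,|E(H)|\}$. Call two instances equivalent if these values agree. Malformed strings form one further class, which we map to a fixed no-instance.

Given $t$ equivalent instances, output $(G^w,T^w,T'^w,k)$ with
$$k=4MW-1=O\big((\kappa+1)^6(\nu+\log t)\big).$$
All weights are polynomially bounded, so the construction takes polynomial time. By Lemmas 10, 11, and 12, the output is a yes-instance exactly when some $H_i$ is. Lemma 5 now applies.

For $0<i<t$, the neighborhood of $c_i$ in $G$ is covered by the four cliques $\{f_i\}$, $\{b_i\}$, $\{f_{i+1},a_{i+1}\}$, and $\{g_{i+1}\}$. Every other neighborhood is covered by at most three cliques. These bounds persist in $G^w$, so $G^w$ has no induced $K_{1,5}$. ∎

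## 6 Concluding remarks

Rotation Distance can be solved in time $2^{O(k\log k)}n$ on all graphs, improving the tower bound of [6]. On graphs of bounded degree, the dependence on $k$ drops from doubly exponential to singly exponential. The linear kernels known for paths do not extend, even as polynomial kernels, to graphs without an induced $K_{1,5}$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

We have not optimized the constants, and for paths the algorithm of Li and Xia [14] remains faster. We have also not determined whether time $2^{O(k)}n^{O(1)}$ is possible on all graphs. The factor $\log k$ in our exponent arises only at vertices with many children. Removing it appears to require control over the order in which a shortest solution rotates such a vertex with its children.

## References

1. H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM J. Discrete Math.* 28, 2014.
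2. J. Cardinal, L. Pournin, M. Valencia-Pabon. The rotation distance of brooms. *European J. Combin.* 118, 2024.
3. M. Carr, S. L. Devadoss. Coxeter complexes and graph-associahedra. *Topology Appl.* 153, 2006.
4. P. Cartier, D. Foata. *Problèmes combinatoires de commutation et réarrangements.* Lecture Notes in Mathematics 85, Springer, 1969.
5. S. Cleary, K. St. John. Rotation distance is fixed-parameter tractable. *Inform. Process. Lett.* 109, 2009.
6. L. F. I. Cunha, I. Sau, U. S. Souza, M. Valencia-Pabon. Computing distances is FPT on graph associahedra and W[2]-hard on hypergraphic polytopes. arXiv:2504.18338. Extended abstract in *ICALP 2025*.
7. M. Cygan, S. Kratsch, M. Pilipczuk, M. Pilipczuk, M. Wahlström. Clique cover and graph separation: new incompressibility results. *ACM Trans. Comput. Theory* 6, 2014.
8. E. Dahlhaus, D. S. Johnson, C. H. Papadimitriou, P. D. Seymour, M. Yannakakis. The complexity of multiterminal cuts. *SIAM J. Comput.* 23, 1994.
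9. W. H. E. Day. Optimal algorithms for comparing trees with labeled leaves. *J. Classification* 2, 1985.
10. J. Dorfer. Flip distance between triangulations of convex polygons is NP-complete. arXiv:2602.22874, 2026.
11. T. Ito, N. Kakimura, N. Kamiyama, Y. Kobayashi, S. Maezawa, Y. Nozaki, Y. Okamoto. Hardness of finding combinatorial shortest paths on graph associahedra. *ICALP 2023*; arXiv:2304.14782.
12. A. B. Kahn. Topological sorting of large networks. *Commun. ACM* 5, 1962.
13. I. Kanj, E. Sedgwick, G. Xia. Computing the flip distance between triangulations. *Discrete Comput. Geom.* 58, 2017.
14. H. Li, G. Xia. An $O(3.82^k)$ time FPT algorithm for convex flip distance. *Discrete Comput. Geom.* 73, 2025.
15. J. M. Lucas. An improved kernel size for rotation distance in binary trees. *Inform. Process. Lett.* 110, 2010.
16. T. Manneville, V. Pilaud. Graph properties of graph associahedra. *Sém. Lothar. Combin.* 73, 2015; arXiv:1409.8114.
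17. D. D. Sleator, R. E. Tarjan, W. P. Thurston. Rotation distance, triangulations, and hyperbolic geometry. *J. Amer. Math. Soc.* 1, 1988.
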